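# On the Inhibition of Gravitational Collapse by a Frozen-in Magnetic Field: the Sharp Mass-to-Flux Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a self-gravitating, compressible magnetohydrodynamic (MHD) fluid with zero resistivity. Let $\lambda$ be the largest mass per unit flux carried by a field line, in units of $1/(2\pi\sqrt G)$. We prove that under flux freezing the gravitational energy is at most $\lambda^2$ times the magnetic energy, up to a lower-order term. Hence a cloud with $\lambda<1$ cannot collapse, whatever its mass, shape, initial velocity or adiabatic exponent. This proves the criterion proposed by Mestel and Spitzer in 1956, with the constant that Nakano and Nakamura obtained in 1978 from the linearized equations of an isothermal layer. We also prove that this layer is nonlinearly stable in the whole subcritical range. The threshold is sharp: if $\lambda>1$ and the adiabatic exponent is below $4/3$, then flux-preserving deformations concentrate a positive mass at a point while the energy tends to $-\infty$.

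**Keywords:** Inhibition effect; Gravitational collapse; Mass-to-flux ratio; Non-resistive MHD fluid; Nonlinear stability.

## 1. Introduction

A cold cloud of gas tends to contract under its own weight. Shrinking it by a factor $\varepsilon$ releases gravitational energy of order $\varepsilon^{-1}$. If the pressure is $p=a\rho^\gamma$ with $\gamma<4/3$, the internal energy grows more slowly than this. Interstellar clouds are nearly isothermal and lie in this range, but they are also conductors threaded by a magnetic field. When the flux is frozen into the gas, the magnetic energy grows like $\varepsilon^{-1}$ too. The outcome should therefore depend on the ratio of mass to flux.

Chandrasekhar and Fermi [1] included the magnetic field in the virial theorem in 1953. In 1956 Mestel and Spitzer [2] concluded from it that a cloud whose mass-to-flux ratio is below a critical value cannot collapse while the flux stays frozen. This assertion is a basic principle of the theory of star formation [3]. The critical value was later estimated for spheroids [4] and from computed axisymmetric equilibria [5, 6]. Nakano and Nakamura [7] linearized the equations about an isothermal layer and found the condition, in Gaussian units,
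$$\lambda:=2\pi\sqrt G\,\frac{dM}{d\Phi}<1. \tag{1.1}$$
The same constant governs razor-thin discs with uniform mass-to-flux ratio [8]. Krasnopolsky and Gammie [9] gave numerical evidence, in a periodic box, that (1.1) is a fully nonlinear criterion. As far as we know, no proof has been given. Our aim is to supply one.

In units where $4\pi G=1$ and the magnetic energy density is $|B|^2/2$, the equations are
$$\begin{cases}\rho_t+\operatorname{div}(\rho v)=0,\\ (\rho v)_t+\operatorname{div}(\rho v\otimes v)+\nabla p=\operatorname{curl}B\times B-\rho\nabla\phi+\operatorname{div}\mathbb S-\alpha\rho v,\\ B_t=\operatorname{curl}(v\times B),\qquad \operatorname{div}B=0,\qquad \phi=\mathcal G*\rho .\end{cases}\tag{1.2}$$
Here $\rho$, $v$, $B$ and $\phi$ are the density, velocity, magnetic field and gravitational potential. The pressure is $p=a\rho^\gamma$ with $a\ge0$ and $\gamma\ge1$. The viscous stress $\mathbb S$ and the drag coefficient $\alpha\ge0$ may both vanish. We write $x=(x_h,z)$ and $\bar B=\beta e_3$, and we treat three geometries.

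- **(I) Isolated cloud.** $\Omega=\mathbb R^3$, $\mathcal G=-1/(4\pi|x|)$, and $B-\bar B\in L^2$ with $\beta\ge0$.
- **(II) Periodic box.** $\Omega$ is a rectangular three-torus, $\mathcal G$ is the Green function of $\Delta$ with zero mean, and the initial field is $\bar B$ with $\beta>0$.
- **(III) Layer.** $\Omega=\mathcal T\times\mathbb R$, where $\mathcal T$ is a two-torus with periods $L_1,L_2$. Here $p=\rho$, $B-\bar B\in L^2$ with $\beta>0$, and
$$\mathcal G=\frac{|z|}{2|\mathcal T|}-N,\qquad N=\frac1{|\mathcal T|}\sum_{\mathbf k\ne0}\frac{e^{-|\mathbf k||z|}}{2|\mathbf k|}e^{i\mathbf k\cdot x_h}.$$

In (III), with the thickness as the unit of length, the rest state studied in [7] is Spitzer's layer [10]:
$$\bar\rho=2\operatorname{sech}^2z,\qquad v=0,\qquad B=\bar B .\tag{1.3}$$
Its mass-to-flux ratio is $\bar\lambda=2/\beta$.

Without a magnetic field, the energy controls gravity when $\gamma>4/3$. This underlies the nonlinear stability theorems of Rein [11] and Luo–Smoller [12]. For $1\le\gamma<4/3$, collapsing solutions were constructed by Guo, Hadžić and Jang [13, 14]. Magnetized equilibria were constructed in [15, 16]. The global theory of non-resistive compressible fluids in [17, 18] concerns small perturbations without self-gravity.

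Our starting point is the magnetic inhibition mechanism of Jiang and Jiang [19, 20]. They regard a non-resistive fluid as a family of elastic strings with fixed ends. In their work on thermal convection [20], the magnetic energy controls the destabilizing integral indirectly. One factor of the integral is written as a derivative of a Lagrangian quantity. After an integration by parts, the equation for the other factor is used, and an inequality along the strings closes the estimate.

We apply this scheme to the integral $\int\rho\phi$. It requires no smallness and gives exactly the constant in (1.1). We obtain the absence of collapse for $\lambda<1$ (Theorem 2.1), the nonlinear stability of (1.3) for $\bar\lambda<1$ (Theorem 2.2), and the sharpness of the threshold (Theorem 2.3).

As in [11, 12], the dynamical statements hold for as long as a solution exists; we do not prove global existence. By collapse we mean unbounded gravitational energy or the formation of a point mass. We do not claim a pointwise bound on the density. For $\lambda>1$ our general result concerns the energy, and we deduce collapse of solutions only when $\alpha>0$ and $\beta=0$.

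Section 2 contains the Lagrangian formulation and the main results. The stability results are proved in Section 3, and the instability results in Section 4.

## 2. Main results

### 2.1. Reformulation

The kinetic, internal, magnetic and gravitational energies are
$$K=\frac12\int\rho|v|^2,\quad U=\int h(\rho),\quad \mathcal M=\frac12\int|B-\bar B|^2,\quad W=-\frac12\iint\mathcal G(x-x')\rho(x)\rho(x').$$
Here $h=a\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $h=a\rho\log\rho$ if $\gamma=1$. The total energy is $E=K+U+\mathcal M-W$. A state has *finite energy* if these integrals converge absolutely.

We assume throughout that the initial data $(\rho^0,v^0,B^0)$ have finite energy. The density $\rho^0\ge0$ is continuous, with mass $M\in(0,\infty)$ and finite second moment. The field $B^0$ is smooth, bounded and divergence-free.

Let $X_s$ be the flow of $B^0$, and define
$$\lambda:=\frac12\sup_{y\in\Omega}\int_{\mathbb R}\rho^0(X_s(y))\,ds .\tag{2.1}$$
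In (II) the integral is taken over one period of the vertical line. Since $ds=dl/|B^0|$, the integral is the mass per unit flux on the line through $y$. Thus (2.1) is the supremum over field lines of the quantity in (1.1).

We assume $\lambda<\infty$. In (I) and (III) this excludes closed field lines that meet the gas. No symmetry is assumed, and the lines may be tangled.

Let $\zeta$ be an orientation-preserving, locally bi-Lipschitz homeomorphism of $\Omega$, and let $J=\det\nabla\zeta$. The *deformation* of $(\rho^0,B^0)$ by $\zeta$ is the pair $(\rho,B)$ given by
$$\rho\circ\zeta=\rho^0/J,\qquad B\circ\zeta=(B^0\cdot\nabla\zeta)/J .\tag{2.2}$$
These formulas express the conservation of mass and flux.

**Definition 2.1.** A *frozen-in solution* on $[0,T)$ is a distributional solution of (1.2), with the magnetic and gravitational forces written in divergence form, that has the following two properties.

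1. For each $t$, the pair $(\rho,B)(t)$ is the deformation of $(\rho^0,B^0)$ by a map $\zeta(\cdot,t)$, and $\zeta(y,t)=y+\int_0^tv(\zeta(y,s),s)\,ds$ for $\rho^0$-a.e. $y$.
2. The solution has finite energy, the four energies are locally bounded in time, and
$$E(t)+2\alpha\int_0^tK\,ds\le E(0).\tag{2.3}$$

Classical solutions, with sufficient decay when $\Omega$ is unbounded, have these properties. The definition also allows shocks across which the flow map remains bi-Lipschitz.

In (I) and (III) we introduce the mass coordinate along the field lines,
$$m^0(y):=\frac12\Big(\int_{-\infty}^0-\int_0^\infty\Big)\rho^0(X_s(y))\,ds,\qquad m:=m^0\circ\zeta^{-1}.$$
This is the "magnetic metage" of Yahalom and Lynden-Bell [21], centred on each line. Lemma 3.1 shows that every deformation satisfies
$$|m|\le\lambda,\qquad \operatorname{div}B=0,\qquad \operatorname{div}(mB)=\rho,\qquad \operatorname{div}(m^2B)=2m\rho .\tag{2.4}$$
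For the layer (1.3), the mass coordinate is $\bar m=\bar\lambda\tanh z$.

### 2.2. Simplified notations

(1) *Basic notations.* We write $\|\cdot\|$ for the $L^2$ norm, $D_r(x)$ for a ball, $D_r=D_r(0)$ and $b=B-\bar B$. The letters $c$ and $C$ denote positive constants.

(2) *Notations for the layer.* The average over $\mathcal T$ is $\langle\cdot\rangle$. For $g\in L^1(\mathbb R)$ we set
$$F[g](z):=\int_{-\infty}^zg\quad(z<0),\qquad F[g](z):=-\int_z^\infty g\quad(z>0).$$
For a function $f$ on $\Omega$ with $\int f=0$ we set
$$\mathcal N(f):=-\int f\,\mathcal G*f=|\mathcal T|\int_{\mathbb R}F[\langle f\rangle]^2dz+\|\nabla N*f\|^2 .$$
The kernel $N$ belongs to $L^2$, and convolution with $N$ maps $L^2$ to $H^2$. Moreover $N$ is bounded below: it equals $1/(4\pi|x|)+O(1)$ near the origin, is continuous elsewhere, and decays at infinity.

(3) *Functionals for the layer.* Suppose $\int\rho=\int\bar\rho=4|\mathcal T|$. Put $f=\rho-\bar\rho$ and
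$$\mathcal H:=\int\Big(\rho\log\frac\rho{\bar\rho}-\rho+\bar\rho\Big),$$
$$\mathcal E:=\mathcal H+\tfrac12\|b\|^2-\tfrac12\mathcal N(f),\qquad d^2:=\mathcal H+\tfrac12\|b\|^2+\tfrac12\mathcal N(f).$$
Let $\bar E$ be the energy of (1.3). Since $\log\bar\rho+\mathcal G*\bar\rho$ is constant,
$$E-\bar E=K+\mathcal E.\tag{2.5}$$
Along a solution, $\mathcal E(t)$ and $d(t)$ are evaluated after the vertical translation that makes $\int z\rho=0$. This translation does not change $E$.

### 2.3. Stability results

**Theorem 2.1.** *In geometry (I), every finite-energy deformation of the data satisfies*
$$W\le\lambda^2\mathcal M+C_*,\qquad C_*:=\Big(\frac{3\lambda\beta M^3}{2\pi}\Big)^{1/2}.\tag{2.6}$$
*In geometry (II), it satisfies $W\le\lambda^2\mathcal M+C(1+\mathcal M^{1/2})$.*

*If $\lambda<1$, then in either geometry every frozen-in solution satisfies*
$$K+\int|h(\rho)|+\mathcal M+W+\sup_{x,\,r}\frac1r\Big(\int_{D_r(x)}\rho\Big)^2\le C\,\Theta(t),\qquad 0\le t<T.\tag{2.7}$$
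*Here $\Theta(t)=\log(2+t)$ in geometry (I) with $\gamma=1$, and $\Theta=1$ in all other cases. The constant $C$ depends only on $\Omega$, $a$, $\gamma$ and the initial data. In geometry (I), the bound on the first two terms also holds for $\lambda=1$.*

**Remark 2.1.** The coefficient $\lambda^2$ in (2.6) is optimal for every choice of data; see (4.4).

**Remark 2.2.** Let $\gamma=4/3$, and let $M_{\rm Ch}$ be the Chandrasekhar mass, so that $W\le(M/M_{\rm Ch})^{2/3}U$. For $\lambda>1$, combine this inequality and (2.6) with weights $1-\lambda^{-2}$ and $\lambda^{-2}$. It follows that $K+U$ stays bounded whenever $M<M_{\rm Ch}(1-\lambda^{-2})^{-3/2}$.

The proof of (2.6) rests on the following observation. Put $V=-\phi$. A field line through the gas has both ends at infinity, where $V=0$. Hence $\max V\le\frac12\int|\nabla V|\,dl$ along it. This replaces Wirtinger's inequality in [20]. Each line carries mass at most $2\lambda$ per unit flux. Summing over the lines and using Poisson's equation, we expect that
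$$\|\nabla V\|^2=\int\rho V\le\lambda\int|B||\nabla V| .$$
The identity $\rho=\operatorname{div}(mB)$ makes this rigorous.

**Theorem 2.2.** *In geometry (III), let $\bar\lambda<1$. There are $\delta,C>0$, depending only on $\beta$ and $\mathcal T$, with the following property. If $M=4|\mathcal T|$ and*
$$\mathcal I_0:=K(0)+d(0)^2+(\lambda-\bar\lambda)^2\le\delta,$$
*then every frozen-in solution satisfies*
$$K(t)+d(t)^2\le C\,\mathcal I_0,\qquad 0\le t<T .$$

The periods are arbitrary, and the perturbation may change the mass carried by each field line.

Linear stability does not suffice for this theorem. The entropy $\mathcal H$ cannot control $\mathcal N(f)$, because an arbitrarily small mass can carry arbitrarily large gravitational energy. We therefore split $\mathcal N(f)$ in two. The linearized energy controls the regular part. The concentrated part is at most $\lambda^2$ times the magnetic energy located on the same small set.

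### 2.4. Instability results

**Theorem 2.3.** *Let $1\le\gamma<4/3$ and $\lambda>1$.*

1. *In geometries (I) and (II), there are $c,R>0$ and smooth diffeomorphisms $\zeta_\varepsilon$, equal to the identity outside a fixed compact set, with the following property. For a suitable choice of origin and all small $\varepsilon>0$, the deformed states satisfy*
$$\int_{D_{\varepsilon R}}\rho_\varepsilon\ge c,\qquad U_\varepsilon+\mathcal M_\varepsilon-W_\varepsilon\le-c/\varepsilon .$$
2. *In geometry (I), suppose also that $\beta=0$, $\gamma>1$, $\mathbb S=0$ and $\alpha>0$. Then every frozen-in solution on $[0,\infty)$ that starts at rest from one of these states satisfies $W(t)\to\infty$.*

The deformed states carry the same mass on each field line as the original data. To construct them, we select a thin supercritical flux tube and flatten its gas into a Kuzmin disc [22, §2.3]. This shape is suggested by the balance of forces in [8]. We then shrink the disc to a point.

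The last statement is the instability of Nakano and Nakamura [7] in variational form. It shows that the range in Theorem 2.2 is that of the linear theory.

**Proposition 2.1.** *In geometry (III), let $\bar\lambda>1$ and let $L_1$ be sufficiently large. Then there is $\xi\in C_c^\infty(\Omega;\mathbb R^3)$ such that the deformation of (1.3) by $y+\tau\xi(y)$ has $\mathcal E<0$ for all small $\tau\ne0$.*

## 3. Proof of the stability results

### 3.1. Estimates along field lines

**Lemma 3.1.** *In geometries (I) and (III), every deformation satisfies (2.4) in the sense of distributions.*

*Proof.* By (2.1), $m^0$ is measurable and $|m^0|\le\lambda$. Its definition gives
$$m^0(X_t(y))-m^0(y)=\int_0^t\rho^0(X_s(y))\,ds .$$
Hence, for every $q\in C^1(\mathbb R)$,
$$q(m^0)\circ X_t-q(m^0)=\int_0^t\big(q'(m^0)\rho^0\big)\circ X_s\,ds .$$
Multiply by $\psi\in C_c^\infty$ and integrate, using that $X_s$ preserves volume. Dividing by $t$ and letting $t\to0$, we get
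$$-\int q(m^0)B^0\cdot\nabla\psi=\int q'(m^0)\rho^0\psi .$$
This extends to Lipschitz test functions with compact support. Replace $\psi$ by $\psi\circ\zeta$ and change variables using (2.2). The result is $\operatorname{div}(q(m)B)=q'(m)\rho$. Now take $q(s)=1$, $s$ and $s^2$. □

**Lemma 3.2.** *Let $0\le\rho\in L^1$, $b\in L^2$, $|m|\le\lambda$ and $\rho=\operatorname{div}(mB)$. Let $u\in L^6$ with $\nabla u\in L^2$, let $\kappa>0$, and put $A=\{u>\kappa\}$. Then*
$$\int\rho\,(u-\kappa)_+\le\lambda\int_A|B||\nabla u| .\tag{3.1}$$

*Proof.* Since $|A|<\infty$, the function $g_j=\min\{(u-\kappa)_+,j\}$ lies in $W^{1,1}\cap H^1\cap L^\infty$. Approximate it in $W^{1,1}\cap H^1$, and almost everywhere, by uniformly bounded test functions. Since $B\in L^\infty+L^2$, this gives $\int\rho g_j=-\int mB\cdot\nabla g_j$. Letting $j\to\infty$ proves (3.1). □

### 3.2. Estimates of the gravitational energy

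*Proof of Theorem 2.1.*

**(1) The isolated cloud.** Put $V=-\phi\ge0$. Then $2W=\int\rho V=\|\nabla V\|^2$ and $V\in L^6$. By (3.1) with $A=\{V>\kappa\}$,
$$2W\le\kappa M+\lambda\|b\|\|\nabla V\|+\lambda\beta\int_A|\nabla V|\le\kappa M+\lambda^2\mathcal M+W+\lambda\beta\int_A|\nabla V| .$$

Write $|A|=\frac43\pi R^3$. Among sets of this measure, $D_R$ maximizes the integrals of $|x|^{-1}$ and $|x|^{-2}$. Therefore
$$\kappa|A|\le\int_AV\le\frac{MR^2}2,\qquad \int_A|\nabla V|\le MR .$$
The first inequality gives $R\le3M/(8\pi\kappa)$. Thus
$$W\le\lambda^2\mathcal M+\kappa M+\frac{3\lambda\beta M^2}{8\pi\kappa}.$$
Taking the infimum over $\kappa>0$ yields (2.6).

**(2) The periodic box.** Here $B\circ\zeta=\beta\,\partial_3\zeta/J$. The field lines $\Gamma_{y_h}=\zeta(y_h,\cdot)$ are closed and non-contractible. Their length is therefore at least the smallest period $L$ of the box. For smooth $\psi$,
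$$\max_{\Gamma_{y_h}}|\psi|\le\int_{\Gamma_{y_h}}\Big(\frac{|\nabla\psi|}2+\frac{|\psi|}L\Big)dl .$$
We have $\int\rho^0dy_3\le2\lambda\beta$, and $\beta\,dl\,dy_h=|B|\,dx$. It follows that
$$\int\rho|\psi|\le\lambda\int|B|\Big(|\nabla\psi|+\frac{2|\psi|}L\Big).$$

By density and Fatou's lemma, this holds for $\psi=V=-\phi\in H^1$. Since $\mathcal G\in L^2$, we have $\|V\|\le CM$. Hence
$$2W=\|\nabla V\|^2\le\tfrac12\lambda^2\|B\|^2+W+C\|B\|.$$
The asserted inequality follows from $\|B\|\le(2\mathcal M)^{1/2}+C$.

**(3) Consequences for solutions.** In (I), inequalities (2.3) and (2.6) give
$$K+U+(1-\lambda^2)\mathcal M\le E(0)+C_* .\tag{3.2}$$
In (II) with $\lambda<1$, the same bound holds with $(1-\lambda^2)/2$ on the left and a different constant on the right. The integral of the negative part $h_-$ is zero if $\gamma>1$, and it is bounded in (II).

It remains to bound $\int h_-$ in (I) when $\gamma=1$. Put $\Xi(t)=1+\int\rho|x|$. Apply the inequality $-\rho\log\rho\le\theta\rho+e^{-\theta}$ with $\theta=3\log\Xi+|x|/\Xi\ge0$. This gives
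$$\int h_-(\rho)\le C(1+\log\Xi).$$
For $\lambda\le1$, (3.2) then implies $K\le C\,\Xi$. Also $\Xi(t)\le\Xi(0)+\int_0^t(2MK)^{1/2}ds$. Hence $\Xi\le C(1+t)^2$ and $\int h_-\le C\log(2+t)$.

These estimates bound $K$ and $\int|h(\rho)|$. If $\lambda<1$, they also bound $\mathcal M$, and therefore $W$. Finally, $-\mathcal G(x)\ge1/(4\pi|x|)-C$, so
$$W+CM^2\ge\frac1{16\pi r}\Big(\int_{D_r(x)}\rho\Big)^2 .$$
This completes the proof of (2.7). □

### 3.3. Analysis of the stability condition for the layer

For the rest of this section we work in geometry (III). The next lemma is the linear criterion of [7], in the form that we need.

**Lemma 3.3.** *Let $\bar\lambda\le1$. Suppose that $f\in L^2(\bar\rho^{-1}dx)$, $b\in L^2$, $\operatorname{div}b=0$, $\int f=\int zf=0$, and*
$$\int_{\mathbb R}f\,dz=\int_{\mathbb R}\bar m'\,b_3\,dz\quad\text{for a.e. }x_h .\tag{3.3}$$
*Then*
$$Q(f,b):=\int\frac{f^2}{\bar\rho}+\|b\|^2-\mathcal N(f)\ge0,$$
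*and equality implies $f=0$.*

*Proof.* Expand in a Fourier series in $x_h$. It suffices to treat one coefficient, again denoted by $(f,b)$, with wave number $k=|\mathbf k|$. All integrals in this proof are in $z$. Put $\sigma=\int f$.

If $k>0$, the divergence condition gives
$$\int|b|^2\ge\int\big(|b_3|^2+k^{-2}|b_3'|^2\big)\ge\frac2k\sup|b_3|^2 .$$
By (3.3), $|\sigma|\le2\bar\lambda\sup|b_3|$. Hence
$$\int|b|^2\ge\frac{|\sigma|^2}{2k}.\tag{3.4}$$

The remaining estimates involve only $f$. Treating real and imaginary parts separately, we may assume that $f$ is real.

Write $F=F[f]=g\operatorname{sech}^2z$, so that $g(0+)-g(0-)=-\sigma$. Below, $g'$ is the derivative on $\mathbb R\setminus\{0\}$. Direct differentiation gives
$$\frac{f^2}{\bar\rho}=F^2+\frac12\operatorname{sech}^2z\,(g')^2-\big(g^2\operatorname{sech}^2z\tanh z\big)' .$$
The expression in the last bracket vanishes at $0\pm$. It also vanishes at $\pm\infty$, by the Cauchy–Schwarz inequality applied to the definition of $F$. Thus
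$$\int\frac{f^2}{\bar\rho}-\int F^2=\frac12\int\operatorname{sech}^2z\,(g')^2 .\tag{3.5}$$

*The case $k=0$.* Here $\sigma=0$, and the gravitational term is $\int F^2$. By (3.5), the form is nonnegative, and it vanishes only if $g$ is constant. In that case $\int F=-\int zf=0$ forces $f=0$.

*The case $k>0$.* The gravitational term is $\mathcal N_k=\int(u'^2+k^2u^2)$, where $-u''+k^2u=f$. Define
$$X=F+\frac\sigma2\operatorname{sgn}z\;e^{-k|z|},\qquad Y=\frac\sigma2e^{-k|z|}.$$
Then $X$ is continuous and $X'+kY=f$. Testing this identity with $u$, we obtain
$$\mathcal N_k\le\int(X^2+Y^2)=\int F^2+\frac{\sigma^2}{2k}+\sigma\int F\operatorname{sgn}z\;e^{-k|z|}.$$

Let $\Pi(z)=\int_{|z|}^\infty e^{-ks}\operatorname{sech}^2s\,ds$. Integration by parts on each half-line shows that the last integral equals $-\sigma\Pi(0)+\int g'\Pi$. Using (3.5) and completing the square,
$$\begin{aligned}\int\frac{f^2}{\bar\rho}+\frac{\sigma^2}{2k}-\mathcal N_k&\ge\frac12\int\operatorname{sech}^2z\,(g')^2-\sigma\int g'\Pi+\sigma^2\Pi(0)\\&\ge\sigma^2\Big(\Pi(0)-\int_0^\infty\Pi^2\cosh^2z\,dz\Big).\end{aligned}\tag{3.6}$$

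For $z>0$ we have $\operatorname{sech}z\ge e^{-z}$ and
$$\Pi\le e^{-kz}(1-\tanh z)=e^{-(k+1)z}\operatorname{sech}z .$$
The last bracket in (3.6) is therefore at least $\frac1{k+2}-\frac1{2k+2}>0$. So the left side of (3.6) is positive when $\sigma\ne0$.

If $\sigma=0$ and $f\ne0$, then $f=F'$. Plancherel's theorem gives $\mathcal N_k<\int F^2$, and the left side of (3.6) is positive by (3.5). Together with (3.4), this proves the lemma. □

### 3.4. Nonlinear energy inequality

Let $\epsilon\ge0$. We call a finite-energy pair $(\rho,B)$ *$\epsilon$-admissible* if $\int\rho=4|\mathcal T|$, $\int|z|\rho<\infty$, $\int z\rho=0$, and (2.4) holds with $\lambda_\epsilon:=\bar\lambda+\epsilon$ in place of $\lambda$. Let $w$ be the Kantorovich (1-Wasserstein) distance between $\rho$ and $\bar\rho$.

We first record some consequences of the entropy bound. Young's inequality gives
$$\int\rho\psi\le\mathcal H+\int\bar\rho\,(e^\psi-1).\tag{3.7}$$
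Taking $\psi=|z|1_{\{|z|>R\}}$, we obtain
$$\int_{|z|>R}|z|\rho\le d^2+Ce^{-R}.\tag{3.8}$$

Write
$$f=f^\flat+f^\sharp,\qquad f^\flat:=2\sqrt{\bar\rho}\,(\sqrt\rho-\sqrt{\bar\rho}),\qquad f^\sharp:=(\sqrt\rho-\sqrt{\bar\rho})^2\ge0 .$$
We have $s\log s-s+1\ge(\sqrt s-1)^2$ and $f^\sharp\le\rho+\bar\rho$. For $0<d\le1$, these inequalities and (3.8) with $R=d^{-1/2}$ give
$$\int\frac{(f^\flat)^2}{\bar\rho}\le4d^2,\qquad \int f^\sharp\le d^2,\qquad \int|z|f^\sharp\le Cd^{3/2}.\tag{3.9}$$
In particular,
$$w\le C\int(1+|z|)|f|\le Cd\qquad\text{if }d\le1.\tag{3.10}$$

**Proposition 3.1.** *Let $\bar\lambda<1$. There are $\delta_1,c_1,C_1>0$ such that every $\epsilon$-admissible pair with $\epsilon,w,\mathcal E\le\delta_1$ satisfies*
$$c_1d^2\le\mathcal E+C_1\epsilon^2 .$$

*Proof.* We argue by contradiction, in the manner of concentration-compactness [23]. If the statement fails, there is a sequence of $\epsilon_j$-admissible pairs with
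$$\epsilon_j,\ w_j,\ \mathcal E_j\le1/j,\qquad \mathcal E_j+j\epsilon_j^2<d_j^2/j .$$
Then $d_j>0$. We omit the index, pass to subsequences freely, and take all limits as $j\to\infty$. Since $\mathcal E\ge-d^2$,
$$\epsilon=o(d),\qquad \limsup\mathcal E/d^2\le0 .\tag{3.11}$$

Put $u=N*f=N*\rho$. Then $\langle u\rangle=0$, $u\in H^1$, $u$ is bounded below, and $-\Delta u=\rho-\langle\rho\rangle$. For $\kappa>0$ let $A=\{u>\kappa\}$ and $u^\kappa=\min\{u,\kappa\}$.

Test the equation for $u$ with bounded truncations of $(u-\kappa)_+$. Dropping the term $\langle\rho\rangle\ge0$ and applying Lemma 3.2, we get
$$\|\nabla u\|_{L^2(A)}\le\lambda_\epsilon\big(\|b\|_{L^2(A)}+\beta|A|^{1/2}\big).\tag{3.12}$$
Testing with $u^\kappa\in H^1\cap L^\infty$ gives
$$\int_{\Omega\setminus A}|\nabla u|^2=\int(\rho-\langle\rho\rangle)u^\kappa=\int f\,(u^\kappa-\langle u^\kappa\rangle).\tag{3.13}$$

**(1) The distance $d$ tends to zero.** Put $F=F[\langle f\rangle]$. We have $|F|\le4$ and $|\mathcal T|\int|F|\le w$. Hence $\int F^2\to0$.

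For $\psi\in L^2$, we have $N*\psi\in H^2\subset C^{1/2}$. Using an optimal coupling of $\rho$ and $\bar\rho$,
$$\Big|\int u\psi\Big|=\Big|\int f\,N*\psi\Big|\le Cw^{1/2}\|\psi\| .$$
Thus $\|u\|\to0$. Choose $\kappa\to0$ so slowly that $|A|\le\|u\|^2/\kappa^2\to0$.

The middle expression in (3.13) is at most
$$\kappa M+M\sup_z\langle|u|\rangle\le\kappa M+C\|u\|^{1/2}\|\nabla u\|^{1/2}.$$
Combine this with (3.12) and use $\bar\lambda^2<\bar\lambda$. We obtain $\mathcal N(f)\le\bar\lambda\|b\|^2+o(1)$. Therefore
$$\mathcal H+\tfrac12(1-\bar\lambda)\|b\|^2\le\mathcal E+o(1),$$
and $d\to0$.

**(2) Weak limits.** By (3.9), we may assume
$$f^\flat/d\rightharpoonup\hat f\ \text{ in }L^2(\bar\rho^{-1}dx),\qquad b/d\rightharpoonup\hat b\ \text{ in }L^2 .$$
Then $\operatorname{div}\hat b=0$, and (3.9) gives $\int\hat f=\int z\hat f=0$.

Apply (3.7) to $d\psi$ with $\psi$ bounded, divide by $d^2$, and pass to the limit. This gives $\liminf\mathcal H/d^2\ge\int\hat f\psi-\frac12\int\bar\rho\psi^2$. Taking the supremum over $\psi$,
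$$\liminf\frac{2\mathcal H}{d^2}\ge\int\frac{\hat f^2}{\bar\rho}.\tag{3.14}$$

**(3) The limit satisfies (3.3).** Put $n=m-\bar m$. It is uniformly bounded, and (2.4) gives
$$\operatorname{div}(nB)=f-\bar m'b_3,\qquad \operatorname{div}(n^2B)=2n(f-\bar m'b_3).\tag{3.15}$$
Let $R=d^{-1/2}$. We claim that
$$\frac1R\int_{R<|z|<2R}|n||B_3|=o(d),\qquad \int_{|z|<2R}n^2\le Cd^{1/2}.\tag{3.16}$$

Since $b\in L^2$ is divergence-free, $\langle B_3\rangle=\beta$. The function $\Psi=\langle mB_3\rangle$ satisfies $\Psi'=\langle\rho\rangle$. Hence
$$\Psi(+\infty)-\Psi(-\infty)=4=2\bar\lambda\beta .$$
The bound $|m|\le\lambda_\epsilon$ and the condition $b\in L^2$ give $|\Psi(\pm\infty)|\le\lambda_\epsilon\beta$. It follows that $\Psi(+\infty)\ge(\bar\lambda-\epsilon)\beta$, and so
$$\langle(\lambda_\epsilon-m)B_3\rangle(z)\le2\epsilon\beta+\int_z^\infty\langle\rho\rangle .$$

Now $\lambda_\epsilon-m\ge0$ and $|B_3|\le B_3+2b_3^2/\beta$. For $z>R$ we also have $|n|\le(\lambda_\epsilon-m)+\epsilon+2e^{-2R}$. By (3.8) and (3.11),
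$$\frac1R\int_{R<z<2R}|n||B_3|\le C(\epsilon+e^{-R}+d^2)=o(d).$$
The region $-2R<z<-R$ is treated in the same way, with $\lambda_\epsilon+m$. This proves the first claim.

By (3.9) and (3.15), the function $\langle n^2B_3\rangle$ has total variation at most $Cd$. By the first claim, its average over $(R,2R)$ is $o(d)$. Hence $|\langle n^2B_3\rangle|\le Cd$ for a.e. $z$. Therefore
$$\beta\int_{|z|<2R}n^2=\int_{|z|<2R}n^2(B_3-b_3)\le CRd,$$
which is the second claim.

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and let $\psi\in C^\infty(\mathcal T)$. Test the first identity in (3.15) with $\psi(x_h)\chi(z/R)$:
$$\int(f-\bar m'b_3)\,\psi\,\chi(z/R)=-\int n\,b_h\cdot\nabla_h\psi\;\chi(z/R)-\frac1R\int nB_3\,\psi\,\chi'(z/R).$$
The right side is $o(d)$ by (3.16). Dividing by $d$ and passing to the limit proves (3.3) for $(\hat f,\hat b)$.

**(4) Splitting of the gravitational energy.** The functions $F[\langle f^\flat\rangle]/d$ converge pointwise to $F[\langle\hat f\rangle]$ and are bounded by $Ce^{-|z|}$. By (3.9), $\int F[\langle f^\sharp\rangle]^2\le Cd^{7/2}$. Thus
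$$F[\langle f\rangle]/d\to F[\langle\hat f\rangle]\quad\text{in }L^2(\mathbb R).$$

Next, $u/d\rightharpoonup\hat u:=N*\hat f$ in $H^1$. Since $N\in L^2$, $N\ge-C$ and $f^\sharp\ge0$, we have $u\ge-Cd$.

We now choose $\kappa=d^{1/2}$. From $\|u\|_{L^6}\le Cd$ we get
$$|A|\le Cd^3,\qquad \|u-u^\kappa\|\le Cd^2,\qquad |u^\kappa|\le Cd^{1/2}.$$
By Rellich's theorem and the decay of $\bar\rho$, the functions $(u^\kappa-\langle u^\kappa\rangle)/d$ converge to $\hat u$ strongly in $L^2(\bar\rho\,dx)$. The contribution of $f^\sharp$ to (3.13) is $O(d^{5/2})$. Hence
$$d^{-2}\int_{\Omega\setminus A}|\nabla u|^2\to\int\hat f\hat u=\|\nabla\hat u\|^2 .$$

Let $\theta=\lim d^{-2}\int_A|b|^2$. Adding the estimate (3.12), we obtain
$$\limsup\mathcal N(f)/d^2\le\mathcal N(\hat f)+\bar\lambda^2\theta .\tag{3.17}$$
Since $|A|\to0$, the functions $1_{\Omega\setminus A}\,b/d$ still converge weakly to $\hat b$. Therefore
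$$\liminf\|b\|^2/d^2\ge\|\hat b\|^2+\theta .\tag{3.18}$$

**(5) Conclusion.** Combining (3.11), (3.14), (3.17) and (3.18) gives
$$0\ge Q(\hat f,\hat b)+(1-\bar\lambda^2)\theta .$$
By Lemma 3.3, $\hat f=0$ and $\theta=0$. Then $\mathcal N(f)=o(d^2)$ by (3.17). Hence $\mathcal E/d^2=1-\mathcal N(f)/d^2\to1$, contradicting (3.11). □

### 3.5. Stability estimate

*Proof of Theorem 2.2.* Put $\epsilon=|\lambda-\bar\lambda|$. By Lemma 3.1, the vertically recentred solution is $\epsilon$-admissible at every time. By (2.3) and (2.5),
$$K(t)+\mathcal E(t)\le K(0)+d(0)^2\le\mathcal I_0 .$$

The function $w(t)$ is continuous. Indeed, Definition 2.1 gives
$$|w(t)-w(s)|\le2\int_s^t(2MK)^{1/2},$$
where the factor $2$ accounts for the recentring.

For small $\delta$ we have $\epsilon\le\delta_1$ and $\mathcal E(t)\le\delta_1$, and (3.10) gives $w(0)\le\delta_1/2$. As long as $w(t)\le\delta_1$, Proposition 3.1 yields
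$$K(t)+c_1d(t)^2\le(1+C_1)\,\mathcal I_0 .$$
By (3.10), this implies $w(t)\le\delta_1/2$ if $\delta$ is small enough. By continuity, the estimate holds on all of $[0,T)$. □

## 4. Proof of the instability results

### 4.1. Construction of a supercritical core

We first work in geometry (I). We use the disc theorem [24]: *every smooth orientation-preserving embedding of a closed ball into $\mathbb R^3$ extends to a diffeomorphism of $\mathbb R^3$ that is the identity outside a compact set.*

**Lemma 4.1.** *Let $0<\Lambda<\lambda$. There are $R>0$ and a smooth diffeomorphism $\zeta^1$, equal to the identity outside a compact set, whose deformation $(\rho^1,B^1)$ satisfies*
$$W_c>\Lambda^2\mathcal M_c,\qquad \mathcal M_c:=\frac12\int_{D_R}|B^1|^2+\frac R2\int_{\partial D_R}|B^1|^2 .\tag{4.1}$$
*Here $W_c$ is the gravitational energy of $\rho^11_{D_R}$.*

*Proof.* **(1) A thin flux tube.** Fix $\Lambda_1\in(\Lambda,\lambda)$. There are $x_0$ and $S$ such that
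$$\int_{-S}^S\rho^0(X_s(x_0))\,ds>2\Lambda_1 .$$
Since $\lambda<\infty$, this orbit is neither stationary nor periodic.

Parametrize a small transversal disc through $x_0$ by $\iota(y_h)$, with $\iota(0)=x_0$ and $B^0\cdot(\partial_1\iota\times\partial_2\iota)=1$. Fix $S'>S$ and put $\Gamma(y)=X_{y_3}(\iota(y_h))$. For small $\tau>0$, the map $\Gamma$ embeds the cylinder $\{|y_h|\le\sqrt2\,\tau,\ |y_3|\le S'\}$. On this cylinder,
$$\det\nabla\Gamma=1,\qquad \partial_3\Gamma=B^0\circ\Gamma,\qquad \int_{-S}^S\rho^0(\Gamma(y_h,s))\,ds\ge2\Lambda_1 .$$

**(2) The deformation.** For $\omega\in\mathbb R^2$ put
$$q=(1+|\omega|^2)^{1/2},\qquad P(\omega)=\Big(\frac2{q(1+q)}\Big)^{1/2}\omega .$$
Then $|P|^2=2(1-1/q)$. So $P$ is a diffeomorphism onto the open disc of radius $\sqrt2$, with Jacobian $q^{-3}$.

For $\nu>0$ define
$$\ell(z)=1+(z^2+\nu^2)^{1/2},\qquad Y(x)=\big(\tau P(x_h/\ell(z)),\ S'\tanh(z/\nu)\big).$$
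This is an orientation-preserving diffeomorphism of $\mathbb R^3$ onto the open cylinder. By the disc theorem, there is $\zeta^1$ with $(\zeta^1)^{-1}=\Gamma\circ Y$ on $\overline{D_R}$. On this ball, (2.2) gives
$$\rho^1=(\rho^0\circ\Gamma\circ Y)\det\nabla Y,\qquad B^1=\nabla Y_1\times\nabla Y_2=\tau^2\frac{(\ell'x_h,\ \ell)}{(\ell^2+|x_h|^2)^{3/2}} .$$

**(3) The energies.** Let
$$V_0=\big(|x_h|^2+(1+|z|)^2\big)^{-1/2}$$
be the Kuzmin potential. It satisfies $|\nabla V_0|=V_0^2\le|x|^{-2}$ and $\|\nabla V_0\|^2=2\pi$. Since $|\ell'|\le1$ and $\ell\ge1+|z|$, we have $|B^1|\le\tau^2|\nabla V_0|$ on $\overline{D_R}$. Hence
$$\mathcal M_c\le\pi\tau^4(1+2/R).\tag{4.2}$$

To estimate $W_c$, use the variables $\omega=x_h/\ell$ and $s=Y_3$. In these variables,
$$\rho^1dx=\tau^2q^{-3}\rho^0\big(\Gamma(\tau P(\omega),s)\big)\,d\omega\,ds .$$
For fixed $\omega$ and $|s|\le S$, the corresponding point $x$ tends to $(\omega,0)$ as $\nu\to0$. Fatou's lemma gives
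$$\liminf_{\nu\to0}\int_{D_R}\rho^1V_0\ge2\Lambda_1\tau^2\int_{|\omega|<R}q^{-4}d\omega=\frac{2\pi\Lambda_1\tau^2R^2}{1+R^2}.$$

Now apply $W_c\ge\int_{D_R}\rho^1\psi-\frac12\|\nabla\psi\|^2$ with $\psi=\Lambda_1\tau^2V_0$. We obtain
$$\liminf_{\nu\to0}W_c\ge\pi\Lambda_1^2\tau^4\,\frac{R^2-1}{R^2+1}.\tag{4.3}$$
By (4.2) and (4.3), inequality (4.1) holds if we take $R$ large and then $\nu$ small. □

### 4.2. Contraction of the core

*Proof of Theorem 2.3(1).* Let $0<\varepsilon<1$. Define $g(r)=\varepsilon r$ for $r\le R$ and $g(r)=r$ for $r\ge2R$, and let $g$ be affine in between. Deform $(\rho^1,B^1)$ by the map $y\mapsto g(|y|)\,y/|y|$.

The core is shrunk into $D_{\varepsilon R}$ and keeps its positive mass. Thus $W_\varepsilon\ge W_c/\varepsilon$.

The Jacobian $g'g^2/r^2$ is at least $\varepsilon^3$. Hence $U_\varepsilon\le C\varepsilon^{-3(\gamma-1)}$ if $\gamma>1$, and $U_\varepsilon\le C(1+\log(1/\varepsilon))$ if $\gamma=1$. For $\gamma<4/3$, both bounds are $o(1/\varepsilon)$.

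Let $B^1_r$ and $B^1_{\tan}$ be the radial and tangential parts of $B^1$. By (2.2),
$$\int_{D_{2R}}|B_\varepsilon|^2dx=\int_{D_{2R}}\Big(\frac{r^2g'}{g^2}|B_r^1|^2+\frac{|B^1_{\tan}|^2}{g'}\Big)dy .$$
The ball $D_R$ contributes $\varepsilon^{-1}\int_{D_R}|B^1|^2$. In the shell $R<r<2R$ we have $g'\ge1$, so the tangential term there is bounded.

The measures $\varepsilon g'g^{-2}dr$ on $[R,2R]$ converge to $R^{-1}\delta_R$. So the radial term in the shell, multiplied by $\varepsilon$, tends to $R\int_{\partial D_R}|B_r^1|^2$. The field is unchanged outside $D_{2R}$, and subtracting $\bar B$ does not affect the leading order. Thus $\limsup\varepsilon\mathcal M_\varepsilon\le\mathcal M_c$. By (4.1), for small $\varepsilon$,
$$W_\varepsilon-\Lambda^2\mathcal M_\varepsilon\ge c/\varepsilon .\tag{4.4}$$

For each $\varepsilon$, approximate $g$ by smooth functions that agree with it outside $(R,2R)$ and whose derivatives lie in $[\varepsilon,3]$ and converge almost everywhere. The bounds on $W_\varepsilon$ and $U_\varepsilon$ are unchanged, and $\mathcal M_\varepsilon$ converges by dominated convergence. So the deformations may be taken smooth. When $\lambda>1$ we may choose $\Lambda=1$, which proves the assertion in (I).

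In (II), choose the flux tube along a vertical segment slightly shorter than one period. It then lies inside an open fundamental box, which we centre at the origin. Both sides of (4.1) scale in the same way under dilations, so we may shrink the model until $\overline{D_{2R}}$ lies in this box. The disc theorem applies in the box, since it is diffeomorphic to $\mathbb R^3$. Finally, $-\mathcal G\ge1/(4\pi|x|)-C$ gives $W_\varepsilon\ge W_c/\varepsilon-C$, and the same argument applies. □

### 4.3. Virial estimate

*Proof of Theorem 2.3(2).* We have $E(0)<0$. Put $I(t)=\frac12\int\rho|x|^2$. By Definition 2.1, $I$ is locally Lipschitz and $I'=\int\rho v\cdot x$.

Since $\beta=0$, the momentum flux
$$\rho v\otimes v+\Big(p+\frac{|B|^2}2-\frac{|\nabla\phi|^2}2\Big)\mathrm{Id}-B\otimes B+\nabla\phi\otimes\nabla\phi$$
is bounded in $L^1(\mathbb R^3)$, locally in time. Test the momentum equation with $x\chi(x/R)$, where $\chi$ is a cutoff function, and let $R\to\infty$. Using $3\int p=3(\gamma-1)U\le U$, we obtain
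$$I''+\alpha I'=2K+3\int p+\mathcal M-W\le K+E(0).$$

If $\int_0^\infty K<\infty$, then $I'+\alpha I\le C+E(0)t$. This makes $I$ negative in finite time, which is impossible. Hence $\int_0^\infty K=\infty$, and (2.3) gives
$$W(t)\ge-E(t)\ge2\alpha\int_0^tK\,ds-E(0)\to\infty .\qquad\square$$

### 4.4. The supercritical layer

*Proof of Proposition 2.1.* For $\xi\in C_c^\infty$, Taylor expansion gives $\mathcal E=\frac12\tau^2Q(f,b)+o(\tau^2)$, where
$$f=-\operatorname{div}(\bar\rho\xi),\qquad b=\operatorname{curl}(\xi\times\bar B).$$

The infimum of $\int(\chi^2+\chi'^2)$ over $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$ is $2$. Since $\beta^2<4$, we can choose $\chi$ with $\beta^2\int(\chi^2+\chi'^2)<8$.

Take $k=2\pi/L_1$ and $\xi=\chi(kz)\sin(kx_1)\,e_1$. The deformation is horizontal, so it preserves $\int z\rho=0$. With $\rho_k(z)=\bar\rho(z)\chi(kz)$,
$$\frac{2Q}{|\mathcal T|}=k^2\int\frac{\rho_k^2}{\bar\rho}+k\beta^2\int(\chi^2+\chi'^2)-\frac k2\iint e^{-k|z-z'|}\rho_k(z)\rho_k(z')\,dz\,dz' .$$
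As $k\to0$, the first term is $O(k^2)$ and the double integral tends to $16$. Hence $Q<0$ when $L_1$ is large. □
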